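# Every signal on a fixed support is recovered from $O(\mu^2 s\log n)$ incoherent samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $U$ be an $n\times n$ matrix with $U^*U=nI$ and entries bounded by $\mu$, and let $T$ be any set of $s$ coordinates. We prove that $C\mu^2s\log(n/\delta)$ random rows of $U$ suffice, with probability $1-\delta$, for $\ell_1$ minimization to recover *all* signals supported on $T$ simultaneously. This answers a question of Candès and Romberg. The bound is optimal up to the constant, and the recovery is stable and robust to adversarial noise.

## 1. Introduction

Let $U\in\mathbb C^{N\times n}$ satisfy $U^*U=NI$ and $|U_{xj}|\le\mu$. The classical case is $N=n$. Let $U_\Omega$ consist of the rows indexed by a random set $\Omega$ of size $m$. We wish to recover $x^0$, supported on a set $T$ of size $s$, as the unique solution of
$$\min\|z\|_1\quad\text{subject to}\quad U_\Omega z=U_\Omega x^0. \tag{BP}$$
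The program does not know $T$.

### Previous results (for $N=n$)

**Most signs on one support.** Candès and Romberg [1] proved recovery with probability $1-\delta$ when $m\gtrsim\mu^2s\log(n/\delta)$ and $m\gtrsim\log^2(n/\delta)$, provided the signs of $x^0$ are random. In [1, §4] they ask for a version "that holds for all sign sequences on a set $T$ simultaneously".

**One fixed signal.** Candès, Romberg and Tao [2] had treated the Fourier matrix. For general systems, Candès and Plan [3] proved recovery of one arbitrary signal from $C(1+\beta)\mu^2s\log n$ samples, with failure probability $5/n+e^{-\beta}$. The version in [4, Theorem 12.20] needs $C\mu^2s\log n\log(1/\delta)$ samples. These results remove the randomness of the signs, but the good event depends on the signs. A union bound over the signs costs a further factor $s$.

**All signals.** Simultaneous recovery follows from the restricted isometry property. After work including [5–7], the best bound is due to Burstein, Iosevich and Krause [8]: for $\mu=1$,
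$$m\gtrsim s\log(2s)\log(2en/s).$$
To my knowledge this was also the best bound for all signals on one prescribed support. Restricted isometry cannot improve it. For Walsh matrices, in a wide range of $s$, fewer rows leave an $s$-sparse vector in the kernel [9].

**Random supports.** For a random support and a fixed ratio $m/n$, simultaneous recovery at linear sparsity is obtained in [10]. This does not cover a prescribed support.

### New results

**Theorem 1.** There is an absolute constant $C$ with the following property. Fix $T\subset[n]$ with $|T|=s\ge1$, and $0<\delta\le1/2$. Let $\Omega$ be a uniformly random $m$-subset of $[N]$, where
$$m\ge C\mu^2s\log(N/\delta).$$
Then with probability at least $1-\delta$ the following all hold.

(a) For every $v\in\mathbb C^n$,
$$\|v_T\|_2\le\frac{\|v\|_1}{4\sqrt s}+\frac{C}{\sqrt m}\|U_\Omega v\|_2. \tag{1}$$

(b) Every $x^0\in\mathbb C^n$ supported on $T$ is the unique solution of (BP).

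(c) For every $x^0\in\mathbb C^n$, every $\eta\ge0$ and every $b$ with $\|b-U_\Omega x^0\|_2\le\eta\sqrt m$, each minimizer $\hat x$ of $\|z\|_1$ subject to $\|U_\Omega z-b\|_2\le\eta\sqrt m$ satisfies
$$\frac{\|\hat x-x^0\|_1}{\sqrt s}+\|(\hat x-x^0)_T\|_2+\frac{\|\hat x-x^0\|_2}{\sqrt{\log(2\mu^2s)}}\le C\left(\frac{\|x^0_{T^c}\|_1}{\sqrt s}+\eta\right).$$

For simultaneous recovery on $T$ with $s=n^\alpha$, $0<\alpha<1$, and $\mu=1$, this lowers the sample count from $s\log^2n$ to $s\log n$. Even for one signal, it replaces the product $\log n\log(1/\delta)$ of [3, 4] by a sum. By a union bound, $C\mu^2s\log(N|\mathcal T|/\delta)$ samples handle any prescribed family $\mathcal T$ of supports of size $s$.

The theorem extends to general bounded orthonormal systems.

**Corollary 2.** Let $A$ have $m$ independent rows distributed as $a^*$, where $a\in\mathbb C^n$, $\mathbb Eaa^*=I$ and $\|a\|_\infty\le\mu$. If $m\ge C\mu^2s\log(\mu n/\delta)$, the conclusions of Theorem 1 hold for $A$ in place of $U_\Omega$, with $3$ in place of $4$ in (1).

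The sample count is optimal whenever $\mu^2s\le n^{1-\varepsilon}$, by a variant of the Dirac comb examples of [2, 3].

**Proposition 3.** Let $n,\mu^2,s$ be powers of two with $4\le\mu^2s<n$. There are an $n\times n$ matrix $U$ as above and an $s$-sparse $x^0$ with the following property. If $m\le n/2$ and (BP) recovers $x^0$ with probability at least $1-\delta\ge1/2$, then $m\ge\frac18\mu^2s\log\frac{n}{\mu^2s\delta}$.

### Method

We must show that a function $h=Uv$ that is small on $\Omega$ cannot correlate with any $f$ in the span of the columns in $T$. The difficult region is where $|h|$ is much larger than $|f|$.

Section 4 shows that $h$ has little energy on sets with short descriptions. This is a localized form of the entropic descent of [8], from which we take two ideas: one entropy potential serves all amplitude levels, and corrections are counted on a double sample.

The new steps are in Sections 5 and 6. We cover the difficult region by sets with short descriptions, together with small "cells" on which the reproducing kernel of $T$ is large. Averages of $h$ inside cells depend essentially on a short list of coordinates, which itself has a short description. Applying the theorem, with an unknown constant $M$, to these lists proves it with constant $O(\log^2M)$. Hence $M$ is bounded.

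We also use standard devices: multiplicative weights with Bregman projections, Littlestone–Warmuth sample compression, the perceptron argument, and Maurey's random sparsification.

Logarithms are natural, and $\lesssim$ hides absolute constants.

## 2. A self-improving statement

In Sections 2–6, $U$ is real, $0<m\le N$, and $\Omega$ contains each point of $X=[N]$ independently with probability $m/N$. Note that $\mu\ge1$ and $n\le N$.

For a parameter $u\ge\log(4N)$ put
$$S=\frac{m}{\mu^2u},\qquad \nu(W)=\frac{m|W|}{uN},\qquad \phi_j(x)=\frac{U_{xj}}{\mu},\qquad h_v=\sum_jv_j\phi_j.$$
Write $\phi(x)=(\phi_j(x))_{j\le n}$. Then
$$|\phi_j|\le1,\qquad\langle\phi_i,\phi_j\rangle_{L^2(\nu)}=S\delta_{ij},\qquad\mathbb E|\Omega\cap W|=u\,\nu(W).$$

Call $v\in\mathbb R^n$ **$u$-admissible** if
$$\|v\|_1\le1\quad\text{and}\quad\sum_{x\in\Omega}h_v(x)^2\le u.$$
Such a $v$ has $|h_v|\le1$, and it is $u'$-admissible for all $u'\ge u$.

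Let $\mathrm H(M)$ be the following statement about $U$ and $m$:

> For every $u\ge\log(4N)$ and every $T$ with $|T|\le S=m/(\mu^2u)$, with probability at least $1-e^{-u}$ all $u$-admissible $v$ satisfy $S\|v_T\|_2^2\le M$.

**Proposition 4.** There is an absolute $C_0$ such that, for $M\ge2$, $\mathrm H(M)$ implies $\mathrm H(C_0\log^2M)$.

Since $S\le m$, the statement $\mathrm H(\max(m,2))$ is trivially true. Choose an absolute $M_0\ge2$ such that $C_0\log^2M\le M/2$ for all $M\ge M_0$. Finitely many applications of Proposition 4 then give $\mathrm H(M_0)$.

We now fix $u$ and prove Proposition 4. The letters $\tau,\sigma,t$ range over $\{1,\frac12,\frac14,\dots\}$. We will use the elementary inequality
$$|z|\le\tau+\sum_{\sigma\ge\tau}\sigma\mathbf 1\{|z|>\sigma\}\qquad(|z|\le1). \tag{2}$$

## 3. Two tools

### Codes

A *code* on a countable set is a function $L$ with values in $[0,\infty]$ such that $\sum e^{-L}\le1$. We call $L$ the *cost*. We use three basic codes.

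- An element of a given finite set $A$ costs $\log|A|$.
- An integer $i\ge0$ costs $i+1$.
- For fixed $\Lambda\ge1$, a subset $B$ of a given finite set $A$ costs
$$|B|\log\Lambda+|A|/\Lambda. \tag{3}$$
This is a code because $\sum_B\Lambda^{-|B|}\le e^{|A|/\Lambda}$.

Our constructions run in stages $\tau=1,\frac12,\dots$ and *record* finitely many symbols in each stage. Each symbol is charged by a code that depends only on fixed data and on earlier symbols. We charge one extra unit per symbol and per stage, to mark where stages end. The total charge is then a code on records.

Suppose an object $O_\tau$ is determined by the fixed data and the record through stage $\tau$. Taking the cheapest record that produces an object defines a code $L_\tau$, which depends only on the fixed data. If stage $\tau$ costs $c_\tau$, then
$$L_\tau(O_\tau)\le\sum_{\sigma\ge\tau}c_\sigma,\qquad\sum_\tau\tau^2L_\tau(O_\tau)\le\frac43\sum_\tau\tau^2c_\tau. \tag{4}$$
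We call $\sum\tau^2c_\tau$ the *weighted cost*.

### Entropy updates

Let $J\subset[n]$ and fix rates $\lambda_j>0$. Put $p_{j,\pm}=\max(\pm v_j,0)$. For $q\ge0$ indexed by $J\times\{\pm\}$, write $\bar q_j=q_{j,+}-q_{j,-}$ and $|q|_j=q_{j,+}+q_{j,-}$, with $\bar q=0$ off $J$. For positive $q$ define
$$D(p,q)=\sum_{j\in J,\ \pm}\lambda_j^{-1}\Big(p_{j,\pm}\log\frac{p_{j,\pm}}{q_{j,\pm}}-p_{j,\pm}+q_{j,\pm}\Big)\ge0.$$

Let $\mathcal K$ be a compact convex set of nonnegative vectors that contains $p$ (restricted to $J$) and some positive vector. The *projection* $q^*$ of $q$ minimizes $D(\cdot,q)$ on $\mathcal K$. It is positive, and first-order optimality gives $D(p,q)\ge D(p,q^*)+D(q^*,q)$. So projecting does not increase $D(p,\cdot)$.

To *update by* $a\in\mathbb R^n$, multiply $q_{j,\pm}$ by $\exp(\pm\lambda_ja_j-\lambda_j^2a_j^2)$ and then project. Since $e^{z-z^2}\le1+z+z^2$ for all real $z$, an update changes $D(p,q)$ by at most
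$$-\langle v_J-\bar q,a\rangle+\sum_{j\in J}\lambda_j\big(|v_j|+|q|_j\big)a_j^2. \tag{5}$$

## 4. Little energy on sets with short descriptions

**Lemma 5.** There is an absolute $C_1\ge1$ with the following property. Fix $\Lambda\ge2$ and nonrandom codes $L_\tau$ on the subsets of $X$. With probability at least $1-e^{-u}/\Lambda$, for all $u$-admissible $v$ and all sequences of sets $W_\tau\subset X$,
$$\sum_\tau\tau^2\nu\big(W_\tau\cap\{|h_v|\ge\tfrac\tau2\}\big)\le C_1\Big(\log\Lambda+\frac1u\sum_\tau\tau^2L_\tau(W_\tau)+\frac1\Lambda\sum_\tau\tau^2\nu(W_\tau)\Big).$$

*Proof.* Let $\Omega'$ be an independent copy of $\Omega$, and let $V=\Omega\cup\Omega'$.

**Compression.** Treat $V$ as fixed data. Let $\|v\|_1\le1$, $h=h_v$ and $(W_\tau)$ be given. Use $J=[n]$, $\lambda_j=1$ and $\mathcal K=\{q\ge0:\sum_j|q|_j\le1\}$. Start from $q\equiv1/(2n)$, so that $D\le\log(2n)+1\le2u$.

In stage $\tau$, visit the points $x\in W_\tau\cap V$ in increasing order. Call $x$ a *mistake* if $|h(x)-h_{\bar q}(x)|>\tau/8$ for the current $q$. In that case update by $\pm\tau\phi(x)/32$, using the sign of $h(x)-h_{\bar q}(x)$. By (5), $D$ drops by at least $\tau^2/512$. The numbers $k_\tau$ of mistakes therefore satisfy
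$$\sum_\tau\tau^2k_\tau\lesssim u.$$

Let $Y_\tau$ be the set of non-mistakes at which $|h_{\bar q}(x)|\ge\tau/4$ when visited. Then $|h|\ge\tau/8$ on $Y_\tau$, and
$$\big|W_\tau\cap V\cap\{|h|\ge\tau/2\}\big|\le k_\tau+|Y_\tau|. \tag{6}$$
Record $W_\tau$, then the mistakes as a subset of $W_\tau\cap V$ using (3), then their signs. The record determines $Y_\tau$. By (4) there are codes $L^V_\tau$, depending on $V$ but not on $v$ or $(W_\tau)$, such that
$$\sum\tau^2L^V_\tau(Y_\tau)\lesssim u\log\Lambda+\sum\tau^2L_\tau(W_\tau)+\frac1\Lambda\sum\tau^2|W_\tau\cap V|. \tag{7}$$

**A good event.** Put $u_\tau=u+\log(16\Lambda/\tau)$. Let $\mathcal G$ be the event that, for all $\tau$, all $W\subset X$ and all $Y\subset V$,
$$|W\cap V|\le4u\nu(W)+L_\tau(W)+u_\tau,\qquad|Y|\le4|Y\cap\Omega|+8\big(L^V_\tau(Y)+u_\tau\big). \tag{8}$$
For the first inequality we use $\mathbb Ee^{|W\cap V|}\le e^{4u\nu(W)}$. For the second, condition on $V$. Its points lie in $\Omega$ independently with probability at least $1/2$, so Hoeffding's inequality gives
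$$\mathbb P\big(|Y\cap\Omega|<|Y|/4\ \big|\ V\big)\le e^{-|Y|/8}.$$
Union bounds yield $\mathbb P(\mathcal G^c)\le2\sum_\tau e^{-u_\tau}=e^{-u}/(4\Lambda)$. By Markov's inequality, with probability at least $1-e^{-u}/\Lambda$ the set $\Omega$ satisfies $\mathbb P(\mathcal G\mid\Omega)\ge3/4$.

**Conclusion.** Fix such an $\Omega$, an admissible $v$, and $(W_\tau)$. Let
$$g=\sum_\tau\tau^2\mathbf 1_{W_\tau\cap\{|h|\ge\tau/2\}}\le\tfrac43,\qquad\mathcal E=\int g\,d\nu.$$
The variable $\sum_{x\in\Omega'}g(x)$ has mean $u\mathcal E$ and variance at most $\frac43u\mathcal E$. With probability at least $2/3$ it is at least $u\mathcal E-2\sqrt{u\mathcal E}\ge u\mathcal E/2-2$. Choose $\Omega'$ for which both this and $\mathcal G$ hold. By (6) and (8),
$$u\mathcal E\lesssim u+\sum\tau^2|Y_\tau\cap\Omega|+\sum\tau^2\big(L^V_\tau(Y_\tau)+u_\tau\big).$$
Since $|h|\ge\tau/8$ on $Y_\tau$, the first sum is $\lesssim\sum_{x\in\Omega}h(x)^2\le u$. Bound the second sum using (7) and the first inequality of (8), and divide by $u$. ∎

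## 5. Small cells

**Lemma 6.** Assume $\mathrm H(M)$ with $M\ge2$, and let $\Gamma\ge2$. Fix at most $N$ sets $Q\subset X$, called *cells*, each with $\nu(Q)\le\Gamma$. With probability at least $1-2e^{-u}/\Gamma$, for every $u$-admissible $v$ there are sets $Z_\tau\subset X$ such that
$$\sum_\tau\tau^2\nu(Z_\tau)\lesssim\log\Gamma\,\log(\Gamma M) \tag{9}$$
and, for every cell $Q$ and every $\tau$,
$$\nu\big((Q\setminus Z_\tau)\cap\{|h_v|>\tau\}\big)\le4/\Gamma. \tag{10}$$

*Proof.* A *patch* is a subset $B$ of a cell $Q$ with $\nu(B)\ge1/\Gamma$. Thus $|B|\ge|Q|/\Gamma^2$. If there are no patches, take $Z_\tau=\emptyset$. Otherwise let
$$\ell^B=\frac1{|B|}\sum_{x\in B}\phi(x),\qquad\mathcal L=\{\ell^B:B\text{ a patch}\}.$$
Then $\langle v,\ell^B\rangle$ is the average of $h_v$ on $B$. Each $\ell\in\mathcal L$ has $\|\ell\|_\infty\le1$. Bessel's inequality gives
$$\|\ell^B\|_2^2\le S/\nu(B)\le\Gamma S. \tag{11}$$
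The constructions below apply to every $v$ with $\|v\|_1\le1$ and never use $\Omega$. In particular their codes are nonrandom.

**Step 1: nets.** For each $\sigma$, the set $\mathcal L$ has a $\sigma/2$-net $\mathcal N_\sigma\subset\mathcal L$ in $\ell_\infty$ with
$$\log|\mathcal N_\sigma|\lesssim\sigma^{-2}u\log\Gamma.$$

To see this, fix a cell $Q$ and a maximal family of patches in $Q$ whose vectors are pairwise more than $\sigma/2$ apart. Draw $d=\lceil32\sigma^{-2}\log(4n)\rceil$ independent uniform points of $Q$. For $B$ in the family, consider the event that all the points lie in $B$ and that the mean of $\phi$ over them is within $\sigma/4$ of $\ell^B$ in $\ell_\infty$. By Hoeffding's inequality this event has probability at least $\frac12\Gamma^{-2d}$. These events are disjoint, so the family has at most $2\Gamma^{2d}$ members. Now take the union over the cells.

**Step 2: lists of coordinates.** Start with $J=\emptyset$. In stage $\tau$, repeat the following move as long as some $\ell\in\mathcal L$ and some $\sigma$ satisfy
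$$\sum_{j\notin J,\ |\ell_j|>\sigma}|v_j|>\tau^2/\sigma^2.$$
Record $\sigma$ and a point $\ell'\in\mathcal N_\sigma$ within $\sigma/2$ of $\ell$. Then add $\{j:|\ell'_j|>\sigma/2\}$ to $J$.

A move increases $\|v_J\|_1$ by more than $\tau^2/\sigma^2$. So the sum of $\tau^2/\sigma^2$ over all moves is at most $1$. A move costs $O(\sigma^{-2}u\log\Gamma)$, and by (11) it adds at most $4\Gamma S/\sigma^2$ coordinates. The weighted cost of this step is therefore $O(u\log\Gamma)$.

Let $J_k$ be the list after stage $2^{-k}$, and note that $J_0=\emptyset$. Put $\theta_k=4^k\Gamma$. Over the moves made through that stage, $\sum\sigma^{-2}\le4^k$. Hence $|J_k|\le4\theta_kS$, and $J_k$ belongs to a nonrandom family of at most $e^{C_2u\theta_k}$ such sets, with $C_2$ absolute. Finally, the stopping rule and (2) give
$$\sum_{j\notin J_k}|v_j||\ell_j|\le3\cdot2^{-k}\qquad(\ell\in\mathcal L). \tag{12}$$

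**Step 3: applying $\mathrm H(M)$ to the lists.** We claim that, with probability at least $1-e^{-u}/\Gamma$, every $u$-admissible $v$ satisfies
$$|J_k|\,\|v_{J_k}\|_2^2\lesssim M\theta_k^4\qquad\text{for all }k. \tag{13}$$

Fix $k$. Put $u'=(C_2+4)\theta_ku$ and $S'=m/(\mu^2u')$, so that $|J_k|\lesssim\theta_k^2S'$. If $S'<1$, then (13) follows from $\|v\|_2\le1$.

Otherwise, split each set in the nonrandom family into $O(\theta_k^2)$ nonempty blocks of size at most $S'$. Apply $\mathrm H(M)$ with parameter $u'$ to every block. When all these events hold, $S'\|v_{J_k}\|_2^2\lesssim M\theta_k^2$, which gives (13).

Each set has at most $n\le e^u$ blocks. The total failure probability is therefore at most
$$\sum_ke^{u-4\theta_ku}\le e^{-u}\sum_ke^{-2\theta_k}\le e^{-u}/\Gamma.$$

**Step 4: describing all patch averages.** We construct vectors $w_k$, determined by the record through stage $2^{-k}$, such that
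$$|\langle v-w_k,\ell\rangle|\le4\cdot2^{-k}\qquad(\ell\in\mathcal L). \tag{14}$$
We will show that, when (13) holds, the weighted cost is $O(u\log\Gamma\log(\Gamma M))$. In each stage the moves of Step 2 are made first.

For $k\ge1$ and $j\in I_k:=J_k\setminus J_{k-1}$, set
$$\lambda_j=\min(k,u),\qquad q^0_{j,\pm}=\frac{2^{-k}}{2|I_k|}+\frac1{2n}.$$
Let $\mathcal K_k$ be the set of $q\ge0$ on $J_k\times\{\pm\}$ such that
$$\sum_j|q|_j\le1\quad\text{and}\quad\sum_j\lambda_j|q|_j\ell_j^2\le12\ \text{ for all }\ell\in\mathcal L.$$
The restriction of $p$ lies in $\mathcal K_k$, because (12) gives
$$\sum_{j\in J_k}\lambda_j|v_j|\ell_j^2\le\sum_{i\ge1}3i\,2^{-(i-1)}=12.$$

In stage $\tau=2^{-k}$, first extend the current $q$ by $q^0$ on $I_k$, and project onto $\mathcal K_k$. This increases $D(p,q)$ by at most $D_k$, the contribution of $I_k$ to $D(p,q^0)$. We claim that (13) implies
$$\sum_kD_k\lesssim\log(\Gamma M). \tag{15}$$
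The total mass of $q^0$ is at most $2$. It therefore suffices to bound $\sum_kA_k/\min(k,u)$, where $A_k=\sum_{I_k\times\{\pm\}}p\log(p/q^0)$.

- If $k\ge u$, use $q^0\ge1/(2n)$ to get $A_k\le u\|v_{I_k}\|_1$.
- If $k<u$, use $\log z\le\log\Theta+z/\Theta$ with $\Theta=4^kM\theta_k^4$. By (13),
$$A_k\le\|v_{I_k}\|_1\log\Theta+\frac{2^{k+1}|I_k|\,\|v_{I_k}\|_2^2}{\Theta}\lesssim k\log(\Gamma M)\|v_{I_k}\|_1+2^{-k}.$$

Summing over $k$ proves (15).

Next, as long as some patch $B\subset Q$ and sign $\epsilon$ satisfy $\epsilon\langle v_{J_k}-\bar q,\ell^B\rangle>\tau$, we make an update. Naming $\ell^B$ could be expensive, so we use a cheap unbiased estimate of it.

Fix a prime $P\in(N,2P_0]$ with $P_0=N$. Put $d=\min(P,\lceil uP/|B|\rceil)$ and $\rho=d/P$. For $(\alpha,\beta)$ uniform in $\mathbb Z_P^2$, let
$$R=\{x\in X:(\alpha x+\beta\bmod P)<d\},\qquad\tilde\ell=\frac1{\rho|B|}\sum_{x\in B\cap R}\phi(x).$$
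The events $\{x\in R\}$ are pairwise independent and have probability $\rho$. Hence
$$\mathbb E\tilde\ell=\ell^B,\qquad\operatorname{Var}\tilde\ell_j\le\frac{1-\rho}{\rho|B|}\le\frac1u.$$
Since $\lambda_j\le u$, it follows that $\mathbb E\sum_{j\in J_k}\lambda_j(|v_j|+|q|_j)\tilde\ell_j^2\le26$. By (5), updating by $\epsilon\tau\tilde\ell/52$ changes $D$ by an amount $\Delta$ with $\mathbb E\Delta\le-\tau^2/104$.

To specify this update, record $Q,|B|,\epsilon,\alpha,\beta$, at cost $O(u)$. Then record $B\cap R$ as a subset of $Q\cap R$, using (3) with $\Lambda=\Gamma^2$. We have $\rho|B|\le u+1$ and $|Q|\le\Gamma^2|B|$. So the total cost $c\ge1$ satisfies $\mathbb Ec\le C_3u\log\Gamma$, with $C_3$ absolute. Some choice of $(\alpha,\beta)$ therefore gives
$$\Delta\le-\frac{\tau^2c}{104\,C_3\,u\log\Gamma}.$$
We use such a choice.

Since $D\ge0$, every stage terminates. The weighted cost of all the updates is $\lesssim u\log\Gamma\sum_kD_k$, and (15) gives the announced bound. Let $w_k=\bar q$ at the end of the stage. The stopping rule and (12) give (14).

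**Step 5: the sets $Z_\tau$.** For $\tau=2^{-k}$ put $w=w_{k+4}$, so that $|\langle v-w,\ell\rangle|\le\tau/4$ on $\mathcal L$. Call a patch $B$ *high* if $\nu(B)\ge2/\Gamma$ and, for some sign $\epsilon$,
$$\epsilon\langle w,\ell^{B'}\rangle\ge3\tau/4\quad\text{for every patch }B'\subset B.$$
Choose a maximal disjoint family of high patches by a fixed rule, and let $Z_\tau$ be its union.

If $(Q\setminus Z_\tau)\cap\{\epsilon h_v>\tau\}$ had measure at least $2/\Gamma$, it would be high, contradicting maximality. This proves (10).

In a high patch, the set where $\epsilon h_v<\tau/2$ cannot be a patch, so it has measure less than $1/\Gamma$. Hence
$$\nu(Z_\tau)\le2\nu\big(Z_\tau\cap\{|h_v|\ge\tau/2\}\big).$$

The set $Z_\tau$ is determined by the record through stage $\tau/16$. By (4), there are nonrandom codes with $\sum\tau^2L_\tau(Z_\tau)\lesssim u\log\Gamma\log(\Gamma M)$ whenever (13) holds. Apply Lemma 5 to these codes with $\Lambda=4C_1\Gamma$. The finite quantity $z=\sum\tau^2\nu(Z_\tau)$ then satisfies
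$$z\le O\big(\log\Gamma\log(\Gamma M)\big)+z/2.$$
This is (9). Step 3 and Lemma 5 each fail with probability at most $e^{-u}/\Gamma$. ∎

## 6. Proof of Proposition 4

Assume $\mathrm H(M)$ and fix $T$ with $|T|\le S$. Let $\mathcal F=\operatorname{span}\{\phi_j:j\in T\}\subset L^2(\nu)$. Its reproducing kernel is
$$\kappa_x=\frac1S\sum_{j\in T}\phi_j(x)\phi_j.$$
Thus $\langle f,\kappa_x\rangle=f(x)$ for $f\in\mathcal F$, and $\|\kappa_x\|^2=\kappa_x(x)\le1$.

The letter $r$ ranges over $\{2,4,8,\dots\}$. For each $r$, define the cells
$$Q^r_x=\{y:|\kappa_x(y)|>r^{-3}\}\qquad(x\in X).$$
They satisfy $\nu(Q^r_x)\le r^6$.

For each $r$ we use Lemma 6 for these cells, with $\Gamma=r^6$. We also use Lemma 5 with $\Lambda=r^6$ and the nonrandom codes defined in Step 2 below. The total failure probability is at most $3e^{-u}\sum_rr^{-6}\le e^{-u}$. Assume that all these events hold.

Let $v$ be $u$-admissible and put $h=h_v$. Let $f\in\mathcal F$ have norm at most $1$, so that $|f|\le1$. We show that
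$$\int|f||h|\,d\nu\lesssim\log M. \tag{16}$$
For $v_T\ne0$, the choice $f=h_{v_T}/\|h_{v_T}\|$ gives $\langle f,h\rangle=\sqrt S\|v_T\|_2$. So (16) proves the proposition.

**Step 1: a greedy expansion of $f$.** Start with the residual $g=f$. For $t=1,\frac12,\dots$ in turn, while some $x$ has $|g(x)|>t$, subtract $t\operatorname{sgn}(g(x))\kappa_x$ from $g$. Each subtraction lowers $\|g\|^2$ by at least $t^2$.

This produces terms $\epsilon_it_i\kappa_{x_i}$ with $\sum t_i^2\le1$. Let $n_t$ be the number of terms with $t_i\ge t$, and let $f_t$ be their sum. Then
$$\|f-f_t\|_\infty\le t,\qquad\sum_tt^2n_t\le\tfrac43,\qquad\sum_tt^2\nu(|f|>t)\le\tfrac43. \tag{17}$$
The sets $E_t=\{8t<|f|\le16t\}$ partition $\{f\ne0\}$, and $\sum_tt^2\nu(E_t)\le1$.

**Step 2: covering $E_t$ away from the cells.** Fix $r$. For each $\tau$ write $t=\tau/r$, and put $G_\tau=\bigcup_{i\le n_t}Q^r_{x_i}$. With independent Bernoulli variables $\xi_i$ of mean $r^{-2}$, define
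$$F=\sum_{t_i\ge\tau}\epsilon_it_i\kappa_{x_i}+r^2\sum_{t\le t_i<\tau}\xi_i\epsilon_it_i\kappa_{x_i}.$$
Then $\mathbb EF=f_t$ and $\int\operatorname{Var}F\,d\nu\le r^4t^2n_t$. If $|F|>3t$ at a point, then $|f|>t$ or $|F-f_t|>t$ there. By Chebyshev's inequality,
$$\mathbb E\,\nu(|F|>3t)\le\nu(|f|>t)+r^4n_t. \tag{18}$$

Now let $y\in E_t\setminus G_\tau$. Put $b=|f_t(y)|\ge7t$ and $\gamma^2=\operatorname{Var}F(y)$. Each centered summand of $F(y)$ has modulus at most $r^2\tau r^{-3}=t$. Hence
$$\mathbb EF(y)^4\le8\big(b^4+3\gamma^4+t^2\gamma^2\big)\le24\big(\mathbb EF(y)^2\big)^2.$$
The Paley–Zygmund inequality gives
$$\mathbb P\big(|F(y)|>3t\big)\ge\mathbb P\big(F(y)^2\ge\tfrac14\mathbb EF(y)^2\big)\ge\frac9{16\cdot24}>\frac1{50}.$$

Let $W_\tau$ be the union of the sets $\{|F|>3t\}$ over $\lceil100\log r\rceil$ independent copies of $F$. It misses each point of $E_t\setminus G_\tau$ with probability at most $r^{-2}$.

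To describe one copy of $F$, list the retained pairs $(x_i,\epsilon_i)$ for each dyadic value of $t_i$ in $[t,1]$. The expected cost is
$$\lesssim u\,(n_\tau+r^{-2}n_t)+\log(2/t).$$
This defines codes $L_\tau$ for the sets $W_\tau$ that do not depend on $f$, $v$ or $\Omega$.

Sum over $\tau$ using (17) and (18), and apply Markov's inequality to each of the three sums below. Some realization of all the copies satisfies
$$\sum_\tau\tau^2L_\tau(W_\tau)\lesssim u\log^2r,\qquad\sum_\tau\tau^2\nu(W_\tau)\lesssim r^6\log r,$$
$$\sum_\tau\tau^2\nu\big(E_{\tau/r}\setminus(G_\tau\cup W_\tau)\big)\lesssim1. \tag{19}$$
Lemma 5 now gives
$$\sum_\tau\tau^2\nu\big(W_\tau\cap\{|h|>\tau\}\big)\lesssim\log^2r. \tag{20}$$

**Step 3: the cells.** The set $G_\tau$ is a union of $n_{\tau/r}$ cells. Lemma 6 and (17) give
$$\sum_\tau\tau^2\nu\big(G_\tau\cap\{|h|>\tau\}\big)\le\sum_\tau\tau^2\Big(\nu(Z_\tau)+\frac{4n_{\tau/r}}{r^6}\Big)\lesssim\log r\,\log(rM).$$
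Together with (19) and (20), this yields
$$e(r):=\sum_\tau\tau^2\nu\big(E_{\tau/r}\cap\{|h|>\tau\}\big)\lesssim\log^2r\,\log M.$$

**Step 4: summation.** On $E_t$ we have $|f|\le16t$. By (2) we also have $|h|\le2t+\sum_rrt\,\mathbf 1\{|h|>rt\}$. Therefore
$$\int|f||h|\,d\nu\le32\sum_tt^2\nu(E_t)+16\sum_r\frac{e(r)}r\lesssim\log M.$$
This proves (16) and Proposition 4. Hence $\mathrm H(M_0)$ holds. ∎

## 7. Proofs of the main results

### Proof of Theorem 1

Consider
$$\tilde U=\sqrt2\begin{pmatrix}\operatorname{Re}U&-\operatorname{Im}U\\ \operatorname{Im}U&\operatorname{Re}U\end{pmatrix},\qquad\tilde v=\begin{pmatrix}\operatorname{Re}v\\ \operatorname{Im}v\end{pmatrix}.$$
Then $\tilde U^*\tilde U=2NI$, the entries of $\tilde U$ are at most $\sqrt2\mu$, and $T$ corresponds to $2s$ real coordinates. Let $\tilde\Omega$ be a Bernoulli set of rows of $\tilde U$ with expected size $m/2$.

For this system $S=m/(4\mu^2u)$. Choose $u$ so that $S=32M_0s$. If $C$ is large enough, then $u\ge\log(8N/\delta)$.

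Apply $\mathrm H(M_0)$. Also apply Lemma 5 with $W_\tau=X$, $L_\tau(X)=0$ and $\Lambda=\nu(X)=2\mu^2S$. With probability at least $1-2e^{-u}$, every admissible $\tilde v$ satisfies
$$S\|v_T\|_2^2\le M_0,\qquad S\|v\|_2^2=\int h_{\tilde v}^2\,d\nu\lesssim\log(2\mu^2s). \tag{21}$$

Condition on $|\tilde\Omega|\le m$, an event of probability at least $1/2$. Then (21) fails with probability at most $4e^{-u}\le\delta$. Take the rows of $U$ from which the rows in $\tilde\Omega$ arise, and complete them at random to an $m$-set $\Omega$. By symmetry, $\Omega$ is uniform. Moreover,
$$\|\tilde v\|_1\le\sqrt2\|v\|_1,\qquad\|\tilde U_{\tilde\Omega}\tilde v\|_2\le\sqrt2\|U_\Omega v\|_2.$$
So any $\tilde v\ne0$ becomes admissible after division by $\max\big(\sqrt2\|v\|_1,\ \|U_\Omega v\|_2/(\mu\sqrt u)\big)$. Now (21) gives (1), and also
$$\|v\|_2\lesssim\sqrt{\log(2\mu^2s)}\left(\frac{\|v\|_1}{\sqrt s}+\frac{\|U_\Omega v\|_2}{\sqrt m}\right). \tag{22}$$

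For (c), let $v=\hat x-x^0$. Then $\|U_\Omega v\|_2\le2\eta\sqrt m$. Minimality gives $\|v_{T^c}\|_1\le\|v_T\|_1+2\|x^0_{T^c}\|_1$. By (1),
$$\|v\|_1\le2\sqrt s\|v_T\|_2+2\|x^0_{T^c}\|_1\le\tfrac12\|v\|_1+O(\eta\sqrt s)+2\|x^0_{T^c}\|_1.$$
This bounds $\|v\|_1$, and (1) and (22) give the other two bounds. Part (b) is the case $\eta=0$, $x^0_{T^c}=0$. ∎

### Proof of Corollary 2

Let $B$ have $N=\max(m,\lceil800n^3\mu^2/\delta\rceil)$ independent rows distributed as $a^*$. For an independent uniform $m$-set $\Omega$, the matrix $B_\Omega$ has the law of $A$.

Put $G=B^*B/N$. Then $\mathbb E\|G-I\|_F^2\le n^2\mu^2/N$. So with probability at least $1-\delta/2$ we have $\|G-I\|\le1/(20\sqrt n)$, and the same bound holds for $\|G^{\pm1/2}-I\|$.

On this event, $U=BG^{-1/2}$ satisfies $U^*U=NI$ and has entries at most $2\mu$. For large $C$, the hypothesis on $m$ implies that of Theorem 1 for $U$, with failure probability $\delta/2$.

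Apply (1) and (22) to $v'=G^{1/2}v$. We have
$$U_\Omega v'=B_\Omega v,\qquad\|v'-v\|_2\le\frac{\|v\|_1}{20\sqrt n},\qquad\|v'\|_1\le1.05\|v\|_1.$$
So (22) holds for $B_\Omega$, and (1) holds with $1.05/4+1/20<1/3$ in place of $1/4$. Parts (b) and (c) follow as before, with $\frac23$ in place of $\frac12$. ∎

### Proof of Proposition 3

Let $U$ be block diagonal with $\mu^2$ blocks $\mu H$, where $H$ is the Walsh matrix of order $n/\mu^2$. Index the first block by a vector space over $\mathbb F_2$. Let $T$ be a subspace of size $s$, and take $x^0=\mathbf 1_T$. Then $Ux^0$ is supported on $T^\perp$, which has $2^d=n/(\mu^2s)$ elements.

If $|\Omega\cap T^\perp|<d$, some $a\notin T$ is orthogonal to all of $\Omega\cap T^\perp$. Then $\mathbf 1_{T+a}$ has the same samples and the same $\ell_1$ norm as $x^0$, so recovery fails. Since $\mathbb E|\Omega\cap T^\perp|=m/(\mu^2s)$, Markov's inequality forces $m\ge\mu^2sd/2$. Also,
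$$\delta\ge\mathbb P(\Omega\cap T^\perp=\emptyset)\ge\Big(1-\frac2{\mu^2s}\Big)^m\ge e^{-4m/(\mu^2s)}.$$
Averaging the two lower bounds on $m$ proves the claim. ∎

## References

1. E. Candès, J. Romberg, *Sparsity and incoherence in compressive sampling*, Inverse Problems 23 (2007); arXiv:math/0611957.
2. E. Candès, J. Romberg, T. Tao, *Robust uncertainty principles: exact signal reconstruction from highly incomplete frequency information*, IEEE Trans. Inform. Theory 52 (2006).
3. E. Candès, Y. Plan, *A probabilistic and RIPless theory of compressed sensing*, IEEE Trans. Inform. Theory 57 (2011); arXiv:1011.3854.
4. S. Foucart, H. Rauhut, *A Mathematical Introduction to Compressive Sensing*, Birkhäuser, 2013.
5. M. Rudelson, R. Vershynin, *On sparse reconstruction from Fourier and Gaussian measurements*, Comm. Pure Appl. Math. 61 (2008).
6. I. Haviv, O. Regev, *The restricted isometry property of subsampled Fourier matrices*, arXiv:1507.01768.
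7. S. Brugiapaglia, S. Dirksen, H. C. Jung, H. Rauhut, *Sparse recovery in bounded Riesz systems with applications to numerical methods for PDEs*, Appl. Comput. Harmon. Anal. 53 (2021).
8. W. Burstein, A. Iosevich, B. Krause, *Fourier ratio and restricted isometry via entropic descent*, arXiv:2609.22568.
9. J. Błasiok, P. Lopatto, K. Luh, J. Marcinek, S. Rao, *An improved lower bound for sparse reconstruction from subsampled Walsh matrices*, arXiv:1903.12135.
10. *A linear sparsity guarantee on random supports for subsampled unitary matrices*, arXiv:2612.01557.
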